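\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{observation}[equation]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\NW}{\mathsf{NW}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\SPS}{\Sigma\Pi\Sigma}
\newcommand{\SPSP}{\Sigma\Pi\Sigma\Pi}
\newcommand{\SPSPS}{\Sigma\Pi\Sigma\Pi\Sigma}

\title{Functional lower bounds for arithmetic circuits\\ via multiplication modulo squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circuit computes a polynomial \emph{functionally} when the two take the same values on the Boolean cube. Forbes, Kumar and Saptharishi proved exponential functional lower bounds for depth-$3$ circuits of low formal degree, and for depth-$4$ circuits that also have bounded individual degree. We give a short, self-contained proof of both theorems. For a polynomial in $\VNP$ of degree $d$ in $n=\poly(d)$ variables, and circuits of formal degree at most $d$ over any field, it yields:
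\begin{itemize}
\itemsep 0pt
\item A lower bound of $\exp(\Omega(d\log n))$ at depth $3$.
\item A lower bound of $\exp(\Omega(\sqrt d\log n))$ at depth $4$, with no condition on the individual degree. The same proof covers depth $5$.
\end{itemize}
The complexity measure is a weighted rank of multiplication modulo the squares of the variables, adapted from a recent measure of OpenAI. The proof needs no derivatives, random restrictions or estimates of binomial coefficients. The hardness of the polynomial comes from a union bound.
\end{abstract}

\section{Introduction}

A lower bound for arithmetic circuits usually says that no small circuit equals a given polynomial as a formal expression. A functional lower bound says more: no small circuit even has the right values on Boolean inputs.

\begin{definition}[Functional computation]
A circuit $C$ over a field $\F$ \emph{functionally computes} $P\in\F[x_1,\dots,x_n]$ if $C(\mathbf a)=P(\mathbf a)$ for all $\mathbf a\in\{0,1\}^n$.
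\end{definition}

The main theorem of Forbes, Kumar and Saptharishi~\cite{FKS16} is a functional lower bound of $\exp(\Omega(\sqrt d\log n))$ for $\SPSP$ circuits of formal degree $d$ and individual degree $O(1)$. It holds over every field, for a polynomial in $\VNP$ of degree $d$ in $n=\poly(d)$ variables. The purpose of this paper is to prove that theorem simply.

\subsection{Motivation}

\paragraph{Boolean circuit lower bounds:}
As observed in~\cite{FKS16}, strong functional lower bounds for depth-$4$ circuits of unrestricted degree would give lower bounds against $\mathsf{ACC}^0$. It is therefore useful to know which hypotheses and which steps the existing argument really needs.

\paragraph{The known proof:}
The proof in~\cite{FKS16} introduces shifted evaluation dimension and compares it, in both directions, with the dimension of projected shifted partial derivatives. It composes the hard polynomial with linear forms and applies a random restriction. It then imports two estimates on projected shifted partials from~\cite{KLSS14,KS14,KS15}. One of these, the lower bound for the Nisan-Wigderson polynomial, is a long calculation and carries most of the difficulty. Chillara~\cite{Chi21} extended the theorem to iterated matrix multiplication and logarithmic individual degree. His proof has the same outline and also imports its main estimate.

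\subsection{Functional vs syntactic computation}

When the degree of the circuit does not exceed that of the target, functional computation implies an algebraic identity. Write $\Hom_d(F)$ for the homogeneous component of $F$ of degree $d$, and let
\[
R \;=\; \F[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2).
\]
The multilinear monomials form a basis of $R$, and all other monomials are zero in $R$.

\begin{observation}\label{obs:top}
Let $P$ be multilinear and homogeneous of degree $d$. If $F$ has degree at most $d$ and agrees with $P$ on $\{0,1\}^n$, then $\Hom_d(F)=P$ in $R$.
\end{observation}
\begin{proof}
Replace every positive exponent in $F$ by $1$. The result is multilinear and agrees with $P$ on $\{0,1\}^n$, so it equals $P$. The replacement sends each non-multilinear monomial of $F$ to a monomial of degree less than $d$. Hence the multilinear terms of degree $d$ in $F$ sum to $P$.
\end{proof}

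Derivatives are not well defined on $R$ in general, but multiplication is. Our measure uses multiplication alone.

\subsection{Our results}

Both theorems hold for a single family $\{P_d\}$ in $\VNP$, defined in Section~\ref{sec:nw}. The polynomial $P_d$ has degree $d$, has $n=\poly(d)$ variables, and has coefficients in $\{0,1\}$.

\begin{theorem}\label{thm:three}
Over every field, a $\SPS$ circuit of formal degree at most $d$ that functionally computes $P_d$ has size $\exp(\Omega(d\log n))$.
\end{theorem}

\begin{theorem}\label{thm:four}
Over every field, a $\SPSP$ circuit of formal degree at most $d$ that functionally computes $P_d$ has size $\exp(\Omega(\sqrt d\log n))$. The same holds for $\SPSPS$ circuits.
\end{theorem}

Theorem~\ref{thm:three} is the depth-$3$ theorem of~\cite{FKS16}. Theorem~\ref{thm:four} contains their depth-$4$ theorem and drops the hypothesis on individual degree. The formal degree is still bounded, so nothing follows for $\mathsf{ACC}^0$.

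The idea is to give the variables real weights. Every monomial of $P_d$ gets weight zero, while every monomial of degree $1$, or of degree near $\sqrt d/2$, gets weight bounded away from zero. Multiplication by $P_d$ then preserves weight in $R$, and we show that it has large rank. On the other hand, a small circuit is a sum of few products that each have $\Omega(\sqrt d)$ factors of the special degrees. We split these factors by weight and multiply by the pieces of positive weight first. This sends the map through a much smaller space, so its rank is small.

\paragraph{Comparison to OpenAI~\cite{Ope26}:}
The closest earlier argument is OpenAI's lower bound for homogeneous depth-$5$ circuits computing iterated matrix multiplication. That bound is syntactic and is proved in characteristic zero. Its measure turns one group of variables into derivatives and the other into multiplications.

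Our treatment of circuits follows that paper in three respects: we split the variables into two slightly unequal groups, apply the factors of positive discrepancy first, and expand a single factor of large degree. The use of such discrepancies goes back to Limaye, Srinivasan and Tavenas~\cite{LST21} and to Amireddy, Garg, Kayal, Saha and Thankey~\cite{AGKST22}.

We make three changes. First, we multiply in $R$, so that the measure applies to functional computation. Second, we average over all graded pieces of $R$ instead of fixing one, which removes the dimension estimates. Third, we bound the rank for the hard polynomial by a union bound, valid in every characteristic, where~\cite{Ope26} computes trace moments.

\paragraph{Comparison to projected shifted partials:}
Working modulo squares is due to Kayal, Limaye, Saha and Srinivasan~\cite{KLSS14}, and grouping factors of low degree is a standard step in this line of work. Our union bound is a relative of the count of leading monomials by Kumar and Saraf~\cite{KS14} and of the isolation argument of Valiant and Vazirani~\cite{VV86}. It is short because the variables of the multiplier are chosen independently, so that the relevant sum factors.

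For homogeneous depth-$5$ circuits over a fixed finite field, Kumar and Saptharishi~\cite{KS15} proved a bound of $\exp(\Omega(\sqrt d))$. We do not know of an earlier proof of the depth-$5$ part of Theorem~\ref{thm:four} in positive characteristic, even for syntactic computation.

\subsection{Organization of the paper}

Section~\ref{sec:notation} fixes the parameters. Section~\ref{sec:measure} defines the measure and bounds it on products. Section~\ref{sec:nw} shows that it is large on $P_d$. Sections~\ref{sec:three} and~\ref{sec:four} deduce the two theorems.

\section{Notation}\label{sec:notation}

\begin{itemize}
\item The size of a circuit is its number of nodes, and sum gates compute linear combinations. The formal degree is $1$ at a variable and $0$ at a constant. It is the maximum over the inputs at a sum gate, and the sum over the inputs at a product gate. It bounds the degree of the polynomial computed.

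\item Linear forms have no constant term, while affine forms may have one. If $\deg F_j\le u_j$ for all $j$ and $\sum_j u_j\le u$, then
\begin{equation}\label{eq:top}
\Hom_u\Big(\prod_j F_j\Big)=
\begin{cases}
\prod_j \Hom_{u_j}(F_j) & \text{if } \sum_j u_j=u,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\item We assume that $d$ exceeds a suitable absolute constant, and set
\[
k=\Big\lfloor \frac{d-\sqrt d}{2}\Big\rfloor,\qquad
\delta=\frac{d-2k}{d},\qquad
\lambda=(d+1)^{16}.
\]
Thus $1/\sqrt d\le\delta\le 2/\sqrt d$. We fix a prime $m$ with $2d\lambda^2\le m\le 4d\lambda^2$. No attempt is made to optimize constants.

\item The variables are $x_{i,j}$ for $i\in[d]=\{1,\dots,d\}$ and $j\in\F_m$, and we call $i$ the \emph{row} of $x_{i,j}$. There are $n=dm=\Theta(d^{34})$ variables. For a set $S$ of variables, $\mathbf x^S$ denotes their product.
\end{itemize}

\section{The complexity measure}\label{sec:measure}

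Give every variable in row $i$ the \emph{weight}
\[
w_i=\begin{cases}\delta+1 & \text{if } i\le k,\\ \delta-1 & \text{if } i>k.\end{cases}
\]
The choice of $\delta$ makes $\sum_{i=1}^d w_i=0$. The weight of a monomial is the sum of the weights of its variables, with multiplicity. We write $w(S)$ for the weight of $\mathbf x^S$.

Let $R_a$ be the span in $R$ of the multilinear monomials of weight $a$. Then $R=\bigoplus_a R_a$ and $R_aR_b\subseteq R_{a+b}$. For a polynomial $F$, let $F_{[a]}$ be the component in $R_a$ of the image of $F$ in $R$.

\begin{definition}[Weighted rank]
Let $Z=\sum_S\lambda^{w(S)}=\sum_a\lambda^a\dim R_a$, where $S$ ranges over all sets of variables. For a polynomial $F$, define
\[
\Gamma(F)\;=\;\frac1Z\sum_a\lambda^a\cdot\rank\big(\text{multiplication by $F_{[0]}$, as a map } R_a\to R_a\big).
\]
\end{definition}

The value $\Gamma(F)$ depends only on the image of $F$ in $R$. Since rank is subadditive, $\Gamma(\alpha F+\beta G)\le\Gamma(F)+\Gamma(G)$ for all scalars $\alpha,\beta$.

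\begin{lemma}[A heavy factor forces small rank]\label{lem:heavy}
If $G\in R_b$ and $H\in R_{-b}$, then $\Gamma(GH)\le\lambda^{-b}$.
\end{lemma}
\begin{proof}
Multiplication by $GH$ factors as $R_a\to R_{a+b}\to R_a$, so its rank is at most $\dim R_{a+b}$. Therefore
\[
\Gamma(GH)\;\le\;\frac{\lambda^{-b}}{Z}\sum_a\lambda^{a+b}\dim R_{a+b}\;\le\;\lambda^{-b}.\qedhere
\]
\end{proof}

\subsection{Products of skew polynomials}

Call a homogeneous polynomial of degree at most $d$ \emph{skew} if each of its monomials has weight at least $1/4$ in absolute value.

\begin{observation}\label{obs:skew}
A homogeneous polynomial of degree $u$ is skew if $u=1$ or if $1/4\le\delta u\le 3/4$.
\end{observation}
\begin{proof}
A variable has weight $\delta\pm1$, and $\delta\le 3/4$. A monomial of degree $u$ has weight $\delta u$ plus an integer.
\end{proof}

\begin{lemma}\label{lem:product}
If $F_1,\dots,F_h$ are skew and $F_0$ is any polynomial, then $\Gamma(F_0F_1\cdots F_h)\le(d+1)^{-h}$.
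\end{lemma}
\begin{proof}
For $j\ge1$, the weight of a monomial of $F_j$ is determined by its degree in the variables of the first $k$ rows. So $F_j$ has at most $d+1$ nonzero weight components. It follows that $(F_0F_1\cdots F_h)_{[0]}$ is a sum of at most $(d+1)^h$ products
\[
(F_0)_{[a_0]}(F_1)_{[a_1]}\cdots(F_h)_{[a_h]},\qquad\text{where } |a_1|,\dots,|a_h|\ge\tfrac14 \text{ and } a_0=-(a_1+\dots+a_h).
\]
Fix one such product. The $a_j$ sum to zero, so the positive ones sum to $b=\frac12\sum_{j=0}^h|a_j|\ge h/8$. Apply Lemma~\ref{lem:heavy}, with $G$ the product of the factors of positive weight and $H$ the product of the others. It bounds the measure of this product by $\lambda^{-h/8}=(d+1)^{-2h}$. Subadditivity finishes the proof.
\end{proof}

\section{Nisan-Wigderson polynomial families}\label{sec:nw}

The hard polynomial belongs to the family introduced by Kayal, Saha and Saptharishi~\cite{KSS14}.

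\begin{definition}[Nisan-Wigderson polynomials]
Let $1\le e\le d$, and view $[d]$ as a subset of $\F_m$. A \emph{codeword} is a set $c=\{x_{1,f(1)},\dots,x_{d,f(d)}\}$, where $f$ is a univariate polynomial over $\F_m$ of degree less than $e$. Define
\[
\NW_{d,m,e}=\sum_{\text{codewords } c}\mathbf x^c.
\]
\end{definition}

There are $m^e$ codewords. Each has one variable in every row, and so has weight zero. We need one further property. For a codeword $c$ and a set $J\subseteq[d]$,
\begin{equation}\label{eq:code}
\text{at most $m^{e-|J|}$ codewords $c'\ne c$ agree with $c$ in all the rows of $J$.}
\end{equation}
Indeed, by interpolation there are $m^{e-|J|}-1$ of them if $|J|\le e$, and none otherwise.

To choose $e$, put $p_i=\lambda^{w_i}/(1+\lambda^{w_i})$. Since $|w_i|\le2$, both $p_i$ and $1-p_i$ are at least $1/(1+\lambda^2)\ge d/m$. Since $p_i/(1-p_i)=\lambda^{w_i}$ and $\sum_iw_i=0$, we may define
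\[
\pi\;=\;\prod_{i=1}^d p_i\;=\;\prod_{i=1}^d(1-p_i).
\]
Let $e$ be the integer with
\begin{equation}\label{eq:e}
m^{-2}<m^e\pi\le m^{-1}.
\end{equation}
We have $\pi^2=\prod_ip_i(1-p_i)\le4^{-d}$, so $m^{-d}\le\pi\le2^{-d}\le m^{-2}$. Hence $1\le e\le d$, as required. We set $P_d=\NW_{d,m,e}$.

Valiant's criterion~\cite[Proposition 2.20]{Bur00} implies that a family of multilinear polynomials in polynomially many variables, with coefficients in $\{0,1\}$, lies in $\VNP$ over every field if the coefficient of a given monomial is computable in $\mathsf{P}/\poly$. Codewords can be recognized by interpolation, so $\{P_d\}\in\VNP$.

\begin{lemma}\label{lem:nw}
Over every field, $\Gamma(P_d)\ge 1/(2m^2)$.
\end{lemma}
\begin{proof}
Say that a set $S$ of variables \emph{isolates} a codeword $c$ if
\begin{enumerate}
\itemsep 0pt
\item[(i)] $c$ is the only codeword disjoint from $S$, and
\item[(ii)] $c$ is the only codeword contained in $S\cup c$.
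\end{enumerate}
In that case (i) gives $\mathbf x^S\cdot P_d=\mathbf x^{S\cup c}$ in $R$. By (ii), the set $S\cup c$ determines $c$, and hence determines $S$. So multiplication by $P_d$ sends distinct isolating sets to distinct monomials. Its rank on $R_a$ is therefore at least the number of isolating sets of weight $a$.

Now form a random set $S$ by including each variable independently, with probability $p_i$ in row $i$. Each set $S$ arises with probability $\lambda^{w(S)}/Z$. Thus
\[
\Gamma(P_d)\;\ge\;\Pr[S\text{ isolates some codeword}]\;=\;\sum_c\Pr[S\text{ isolates }c],
\]
where the events in the sum are disjoint by (i).

Fix $c$ and condition on $S\cap c=\emptyset$, an event of probability $\pi$. Suppose a codeword $c'\ne c$ agrees with $c$ in exactly the rows of $J$. Then $c'\subseteq S\cup c$ has conditional probability $\prod_{i\notin J}p_i$. By \eqref{eq:code} and a union bound, (ii) fails with conditional probability at most
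\[
\sum_{J\subseteq[d]}m^{e-|J|}\prod_{i\notin J}p_i
\;=\;m^e\prod_{i=1}^d\Big(p_i+\frac1m\Big)
\;\le\;m^e\pi\Big(1+\frac1d\Big)^d\;\le\;\frac3m.
\]
Here we used $1/m\le p_i/d$ and \eqref{eq:e}. Likewise, $c'\cap S=\emptyset$ has conditional probability $\prod_{i\notin J}(1-p_i)$. The same computation with $1-p_i$ in place of $p_i$ shows that (i) fails with conditional probability at most $3/m$.

Hence $S$ isolates $c$ with probability at least $\pi(1-6/m)\ge\pi/2$. Summing over the codewords gives $\Gamma(P_d)\ge m^e\pi/2\ge1/(2m^2)$.
\end{proof}

\section{Functional lower bounds for depth-$3$ circuits}\label{sec:three}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $C$ be such a circuit, of size $s$. By \eqref{eq:top}, $\Hom_d(C)$ is a linear combination of at most $s$ products of $d$ linear forms. Linear forms are skew, so Lemma~\ref{lem:product} gives $\Gamma(\Hom_d(C))\le s(d+1)^{-d}$. By Observation~\ref{obs:top} and Lemma~\ref{lem:nw}, the left side is at least $1/(2m^2)$. Hence $s\ge(d+1)^d/(2m^2)=\exp(\Omega(d\log n))$.
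\end{proof}

\section{Functional lower bounds for depth-$4$ circuits}\label{sec:four}

\subsection*{Complexity of the model}

\begin{lemma}\label{lem:model}
Let $C$ be a $\SPSP$ or $\SPSPS$ circuit of size $s$ and formal degree at most $d$, and let $h=\lceil\sqrt d/4\rceil$. Then $\Gamma(\Hom_d(C))\le s^2(d+1)^{-h}$.
\end{lemma}
\begin{proof}
The circuit is a linear combination of at most $s$ products of sum gates. Each of these sum gates is a linear combination of at most $s$ products of affine forms. Apply \eqref{eq:top} at both product layers, using the formal degrees as degree bounds. This writes $\Hom_d(C)$ as a linear combination of at most $s$ terms
\[
T=Q_1\cdots Q_r,
\]
where $Q_j$ is a linear combination of at most $s$ products of $u_j$ linear forms, and $\sum_ju_j=d$. It suffices to show that $\Gamma(T)\le s(d+1)^{-h}$.

\smallskip\noindent\emph{Case 1: $\delta u_j>1/2$ for some $j$.}
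Then $u_j>1/(2\delta)\ge\sqrt d/4$, so $u_j\ge h$. Expanding this one factor writes $T$ as a linear combination of at most $s$ products, each having $h$ linear factors. Linear forms are skew, so Lemma~\ref{lem:product} bounds the measure of each product by $(d+1)^{-h}$.

\smallskip\noindent\emph{Case 2: $\delta u_j\le1/2$ for all $j$.}
Collect the factors into blocks from left to right, closing a block as soon as its degree $u$ satisfies $\delta u\ge1/4$. A closed block has $\delta u<3/4$, so its product is skew by Observation~\ref{obs:skew}. The leftover factors have total degree less than $1/(4\delta)$. Since $\delta d\ge\sqrt d$, the number of closed blocks is at least $\frac43(\sqrt d-\frac14)\ge h$. Lemma~\ref{lem:product} gives $\Gamma(T)\le(d+1)^{-h}$.
\end{proof}

\subsection*{Wrapping up the proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $C$ be such a circuit, of size $s$. By Lemma~\ref{lem:nw}, Observation~\ref{obs:top} and Lemma~\ref{lem:model}, in that order,
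\[
\frac1{2m^2}\;\le\;\Gamma(P_d)\;=\;\Gamma(\Hom_d(C))\;\le\;s^2(d+1)^{-\sqrt d/4}.
\]
Hence $s\ge d^{\sqrt d/8}/(2m)$. Since $m\le n=O(d^{34})$, this is $\exp(\Omega(\sqrt d\log n))$.
\end{proof}

\section{Open problems}

\begin{itemize}
\item Observation~\ref{obs:top} needs the degree of the circuit to be at most $d$, which is the hypothesis in the theorems of~\cite{FKS16}. It is remarked in~\cite{FKS16,Chi21} that the earlier proofs tolerate a somewhat larger formal degree, at depth $4$ still under a bound on the individual degree. We have not addressed that variant. Does Theorem~\ref{thm:four} hold for formal degree $2d$ with unrestricted individual degree?
\item Is there an equally short analogue of Lemma~\ref{lem:nw} for iterated matrix multiplication? It would give Theorem~\ref{thm:four} for a polynomial in $\mathsf{VP}$.
\end{itemize}

\end{document}
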